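# Derived division functors and mapping spaces: the range of the comparison theorem

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\mathbb F$ be a field of characteristic $p$. In [12], B. Fresse defines a division functor $-\oslash N_*(X)$ on $E_\infty$ algebras and a comparison morphism
$$\gamma:\ N^*(Y)\oslash^L N_*(X)\longrightarrow N^*\mathrm{Map}(X,Y).$$
His main theorem states that $\gamma$ is a quasi-isomorphism when the homotopy groups of $Y$ are finite $p$-groups. In this article, we replace this sufficient condition by necessary and sufficient ones, and we allow targets which are not nilpotent.

Suppose first that $Y$ has finitely many nonzero homotopy groups, all finite, of any order. If $X$ is a connected finite complex with nontrivial mod $p$ homology, then $\gamma$ is a quasi-isomorphism exactly when it is bijective in degree zero and $Y$ is $p$-nilpotent. If instead $X$ has finitely many nonzero homotopy groups, all finite $p$-groups, then $\gamma$ is always a quasi-isomorphism.

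For a general infinite source, the statement of [12] needs a correction. We prove that it holds exactly when $\mathrm{Map}(X,Y)$ has finite mod $p$ homology in each degree. The same criterion applies to many targets with infinite homotopy groups.

## Summary

§1. *Results.* — We state the three theorems and compare them with earlier work.

§2. *Cochains and completions.* — We collect the classical results that we use.

§3. *The case of $p$-finite sources.* — We combine Lannes' functor with descent along Sylow covers.

§4. *The case of finite sources.* — We pass from a source to its powers, bound the growth of homotopy groups, and conclude with the periodicity theorem.

§5. *Continuous cochains and infinite sources.* — We determine when a profinite space has only continuous cohomology classes.

## §1. Results

**1.1.** *Conventions.* We fix a prime $p$ and a field $\mathbb F$ of characteristic $p$. The algebra $N^*(Y)$ has coefficients in $\mathbb F$. The groups $H_*$ and $H^*$ have coefficients in $\mathbb F_p$ unless otherwise specified. Spaces are simplicial sets, and targets are Kan complexes. Limits, colimits, fibres and relative tensor products are taken in the homotopy invariant sense. We write $Y^X=\mathrm{Map}(X,Y)$ and $[X,Y]=\pi_0Y^X$. We denote the Bousfield–Kan $p$-completion by $\hat Y$ and the Postnikov sections by $P_sY$.

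A space has *finite type* if each group $H_n$ is finite, and is *acyclic* if $\tilde H_*=0$. It is *$\pi$-finite* if it has finitely many components and finitely many nonzero homotopy groups, all finite. It is *$p$-finite* if these groups are moreover $p$-groups. It is *$p'$-finite* if it is connected and $\pi$-finite, with homotopy groups of order prime to $p$. A $p'$-finite space is acyclic.

**1.2.** *The comparison morphism.* The functor $X\mapsto\mathrm{Hom}_{\mathbb F}(N_*(X),B)$ carries colimits to limits and (acyclic) cofibrations to (acyclic) fibrations. By adjunction, $A\oslash^LN_*(X)$ is the colimit, in $E_\infty$ algebras, of the constant diagram on $X$ with value $A$. We denote it by $X\otimes A$.

A natural transformation out of $X\mapsto X\otimes A$ is determined by its value at a point. Hence the morphism of [12, 1.11] is, up to an automorphism of its source, the morphism
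$$\gamma=\gamma_{X,Y}:\ X\otimes N^*(Y)\longrightarrow N^*(Y^X)$$
induced by the evaluation maps.

**1.3.** *Earlier work.* For finite $X$, Fresse's theorem [12, 1.10] is a form of the Eilenberg–Moore theorem (*cf.* [21]). Its profinite version identifies the source of $\gamma$ with continuous cochains (*cf.* [19], [23]). When the dimension of $X$ is small compared with the connectivity of $Y$, models of $Y^X$ go back to Anderson [1] (see also [24]).

For $X=BV$, with $V$ an elementary abelian $p$-group, the source of $\gamma$ computes Lannes' functor $T_VH^*(Y)$. The comparison theorems of [8] and [16] apply under finiteness and low degree hypotheses. The basic example with a non-nilpotent target is $\mathrm{Map}(BP,BG)$, for a finite $p$-group $P$ and a finite group $G$ (*cf.* [10], [16]). Our model for an exact criterion is Dwyer's convergence theorem for the Eilenberg–Moore spectral sequence [9].

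**1.4.** *On $p$-nilpotent spaces.* A connected $\pi$-finite space $Y$ is *$p$-nilpotent* if it maps to a $p$-finite space with $p'$-finite fibre. This $p$-finite space is then $\hat Y$. Equivalently, $\pi_1Y$ has a normal $p$-complement which acts trivially on the $p$-torsion of the higher homotopy groups (see 4.3.3). For $Y=BG$, we recover the usual notion for finite groups.

**1.5. Theorem.** *Let $X$ be a connected finite complex and let $Y$ be a connected $\pi$-finite space. The morphism $\gamma_{X,Y}$ is a quasi-isomorphism if and only if both of the following conditions hold:*

(a) *the map $[X,Y]\to[X,\hat Y]$ is bijective, that is, $\gamma$ is bijective in degree zero;*

(b) *$X$ is acyclic or $Y$ is $p$-nilpotent.*

Connectedness is no restriction. The morphism $\gamma$ is a tensor product over the components of $X$ and, for connected $X$, a product over the components of $Y$.

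For example, if $X=S^d$ with $d\geq2$, then $\gamma$ is a quasi-isomorphism exactly when $Y$ is $p$-nilpotent and $\pi_dY$ is a $p$-group. The main point of the theorem is that *every* non-acyclic finite complex detects the failure of $p$-nilpotence, however highly connected it is. For $Y=BG$, this strengthens the fact that $\widehat{BG}$ has infinitely many nonzero homotopy groups unless $G$ is $p$-nilpotent (*cf.* [17], [6]).

Sources which are $p$-finite behave in the opposite way.

**1.6. Theorem.** *Let $X$ be a $\pi$-finite space. The morphism $\gamma_{X,Y}$ is a quasi-isomorphism for every $\pi$-finite space $Y$ if and only if $X$ is $p$-finite.*

**1.7.** *Infinite sources.* The extension to infinite $X$ in [12, 1.11] uses the claim that $X\mapsto N^*(Y^X)$ preserves colimits, which is false. For instance, take $X=B\mathbb Z/p$ and $Y=\prod_{n\geq1}K(\mathbb Z/p,n)$. The set $[X,Y]$ is infinite, and $H^0(X\otimes N^*(Y))$ contains only the locally constant functions on it.

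We call a space *admissible* if it has finitely many components, each with finite fundamental group and with universal cover of finite type.

**1.8. Theorem.** *Let $Y$ be admissible. Assume one of the following:*

(i) *the fundamental groups of $Y$ are $p$-groups, its higher homotopy groups are finitely generated $\mathbb Z_p$-modules, and $X$ is arbitrary;*

(ii) *$X$ is a filtered colimit of $p$-finite spaces.*

*Then, for every $n\geq0$, the following assertions are equivalent:*

(a) *$\gamma_{X,Y}$ induces an isomorphism in cohomology in degrees $\leq n$;*

(b) *$H_q(Y^X)$ is finite for $q\leq n$;*

(c) *$[X,Y]$ is finite and $H_q(Y^X)$ is countable for $q\leq n$.*

*In particular, $\gamma_{X,Y}$ is a quasi-isomorphism if and only if $Y^X$ has finite type.*

Case (i) contains the hypothesis of [12] and gives the exact range of that theorem. Case (ii) shows that, for every admissible $Y$, Lannes' map $T_VH^*(Y)\to H^*(Y^{BV})$ is an isomorphism if and only if $Y^{BV}$ has finite type. No completeness, nilpotence or degree one hypothesis is needed.

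**1.9.** *What is left open.* We do not know whether Theorem 1.5 extends to targets with infinitely many nonzero homotopy groups. We also have no criterion for a non-nilpotent target and an infinite source outside Theorem 1.8.

## §2. Cochains and completions

**2.1.** *The ground field.* All our targets have finite type. Hence the cohomology map of $\gamma$ over $\mathbb F$ is the scalar extension of that over $\mathbb F_p$, followed by the injection $H^*(Y^X)\otimes\mathbb F\to H^*(Y^X;\mathbb F)$. This injection is bijective in each degree where $H_*(Y^X)$ is finite. It therefore suffices to prove our theorems for $\mathbb F=\mathbb F_p$, which we assume from now on.

**2.2.** *Quoted results.*

(a) If $E\to B\leftarrow E'$ are maps of $\pi$-finite spaces and $B$ is $p$-finite, then $N^*(E)\otimes_{N^*(B)}N^*(E')\simeq N^*(E\times_BE')$ (*cf.* [9], [21, Lemma 5.2]). In particular, $N^*$ carries finite limits of $p$-finite spaces to colimits.

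(b) The functor $T_V$ is exact and preserves colimits. If $Y$ is $p$-finite, then $T_VH^*(Y)\cong H^*(Y^{BV})$ (*cf.* [8], [16]).

(c) If $Y$ is $\pi$-finite, then $Y\to\hat Y$ is a mod $p$ equivalence and the homotopy groups of $\hat Y$ are finite $p$-groups. Suppose $Y$ is connected, and let $O^p(\pi_1Y)$ be the smallest normal subgroup with $p$-group quotient. Then $\pi_1\hat Y=\pi_1Y/O^p(\pi_1Y)$, and the completion of the corresponding cover of $Y$ is the universal cover of $\hat Y$ (*cf.* [5, II.5, VII.4, VII.5]).

(d) Let $Z$ be a cofiltered limit of $\pi$-finite spaces $Z_i$. Then $[\Sigma,Z]=\lim[\Sigma,Z_i]$ for every finite complex $\Sigma$, and the same holds for homotopy groups. A map of pro-systems of pointed connected $\pi$-finite spaces is an equivalence if it is an isomorphism on $\pi_1$ and on cohomology with all finite local coefficients. For pro-systems of $p$-finite spaces, an isomorphism on $H^*$ suffices. Every space $X$ has a pro-$p$ completion $X\to\{X_\alpha\}$, with $X_\alpha$ $p$-finite and $\mathrm{colim}\,H^*(X_\alpha)=H^*(X)$ (*cf.* [2, §§3–4], [19, §3], [20, Appendix E]).

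We say that $X$ has *finite skeleta* if it has a model with finitely many simplices in each dimension. This holds for $\pi$-finite spaces. If $X$ has finite skeleta and $Y$ is $\pi$-finite, then $Y^X$ is $\pi$-finite.

**2.3. Lemma.** *Let $X$ have finite skeleta and let $Y$ be $\pi$-finite.*

1. *If $Y$ is $p$-finite, then $\gamma_{X,Y}$ is a quasi-isomorphism.*
2. *If $X$ is finite, then $X\otimes N^*(Y)\simeq N^*(\hat Y^X)$, and $\gamma$ is induced by $Y^X\to\hat Y^X$.*
3. *If $\gamma_{X,Y}$ is a quasi-isomorphism, then $Y^X\to\hat Y^X$ identifies $\hat Y^X$ with the $p$-completion of $Y^X$.*

*Proof:* For finite $X$, assertion 1 is Fresse's theorem. It follows from 2.2(a) by induction on cells. If $Y$ is $m$-truncated, then $Y^X\to Y^{\mathrm{sk}_nX}$ is an equivalence for $n>m$. The general case follows by taking the colimit over $n$.

We have $N^*(Y)=\mathrm{colim}_sN^*(P_s\hat Y)$, and hence $X\otimes N^*(Y)=\mathrm{colim}_sN^*((P_s\hat Y)^X)$. If $X$ is finite, the connectivity of $\hat Y^X\to(P_s\hat Y)^X$ tends to infinity. This gives assertion 2.

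In assertion 3, the map of towers $\{P_s\widehat{Y^X}\}\to\{(P_s\hat Y)^X\}$ is an isomorphism on $H^*$. We apply 2.2(d) and take limits. ∎

**2.4.** *Fibrewise completion.* Let $\mathcal P$ be the class of $\pi$-finite spaces whose groups $\pi_n$, $n\geq2$, are $p$-groups.

Let $Y$ be connected and admissible, with fundamental group $G$ and universal cover $\tilde Y$. Thus $Y\simeq\tilde Y_{hG}$. Let $R_s$ denote the stages of the mod $p$ Bousfield–Kan tower, and set
$$Y^\flat=(R_\infty\tilde Y)_{hG},\qquad Y_s=(P_sR_s\tilde Y)_{hG}.$$
We extend these definitions componentwise. The spaces $P_sR_s\tilde Y$ are simply connected and $p$-finite, and the colimit of their cohomology is $H^*(\tilde Y)$ (*cf.* [5, I.6, III.6]). Using the Serre spectral sequence over $BG$, we obtain
$$Y_s\in\mathcal P,\qquad Y^\flat=\lim Y_s,\qquad N^*(Y)\simeq N^*(Y^\flat)\simeq\mathrm{colim}\,N^*(Y_s).$$

If $Y$ is $\pi$-finite, then $Y^\flat\in\mathcal P$. In this case, the primary decomposition gives a $G$-equivariant equivalence $\tilde Y\simeq R_\infty\tilde Y\times F$, where $F$ is simply connected and $p'$-finite.

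**2.5. Lemma.** *If $Y$ is admissible and $X$ is a filtered colimit of $p$-finite spaces, then $Y^X\to(Y^\flat)^X$ is a mod $p$ equivalence.*

*Proof:* A fibre $F$ of $Y\to Y^\flat$ is the fibre of a mod $p$ equivalence of simply connected spaces. So $F$ is connected, simple and acyclic, and its homotopy groups are uniquely $p$-divisible (*cf.* [5, V.3.3]).

A fibre $\Gamma$ of our map is the space of sections of a fibration over $X$ with such fibres. The local systems $\pi_iF$ come from $Y^\flat$. On a component of $X$, they become trivial on a finite cover of $p$-power degree. This cover is again a filtered colimit of $p$-finite spaces, so it is $\mathbb Z[1/p]$-acyclic. By transfer, $H^q(X;\pi_iF)=0$ for $q>0$.

Obstruction theory now shows that $\Gamma$ is nonempty and connected, with $\pi_i\Gamma=H^0(X;\pi_iF)$. These groups are uniquely $p$-divisible. Evaluation at one point in each component of $X$ is injective on them, so $\Gamma$ is simple. Therefore $\Gamma$ is acyclic. ∎

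**2.6.** *Sylow covers.* For $Y\in\mathcal P$, a *Sylow cover* $Y'\to Y$ is given by a Sylow $p$-subgroup of the fundamental group of each component (*cf.* [25]). The space $Y'$ is $p$-finite.

Let $u:E'\to E$ be any finite covering whose fibres have cardinality prime to $p$. The constant local system is a direct summand of $u_*\mathbb F_p$. Hence the complex $N^*(T)$ is a retract of $N^*(T\times_EE')$, naturally in $T\to E$. Moreover, the sequence
$$0\to H^*(E)\to H^*(E')\rightrightarrows H^*(E'\times_EE')\tag{$*$}$$
is exact. Indeed, if $pr_1^*a=pr_2^*a$, then the transfer satisfies $u^*u_!a=pr_{1!}pr_2^*a=\deg(u)\,a$.

## §3. The case of $p$-finite sources

The induction in this section follows the pattern of Lurie's proof that connected $p$-finite spaces are atomic [18, Lectures 28–29]. We add descent along Sylow covers. We write $B=B\mathbb Z/p$.

**3.1. Lemma.** *The morphism $\gamma_{B,Y}$ is a quasi-isomorphism for every $Y\in\mathcal P$.*

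*Proof:* For any space $Y$, with pro-$p$ completion $\{Y_\alpha\}$, Lemma 2.3 and 2.2(b) give
$$H^*(BV\otimes N^*(Y))=\mathrm{colim}\,H^*(Y_\alpha^{BV})=T_VH^*(Y).$$
This identifies $\gamma$ with Lannes' map.

Now take $V=\mathbb Z/p$ and $Y\in\mathcal P$. Let $Y'\to Y$ be a Sylow cover. The map $Y'^B\to Y^B$ is a finite covering. Each of its fibres is the fixed set of an action of $\mathbb Z/p$ on a fibre of $Y'\to Y$, so it has cardinality prime to $p$.

We apply the exact functor $T_V$ to the sequence $(*)$ for $Y'\to Y$, and we map the result to the sequence $(*)$ for $Y'^B\to Y^B$. The last two comparison maps are bijective, because $Y'$ and $Y'\times_YY'$ are $p$-finite. Hence so is the first. ∎

**3.2.** *Families of targets.* We call a connected $p$-finite space $X$ *universal* if $\gamma_{X,Y}$ is a quasi-isomorphism for every $Y\in\mathcal P$.

**3.3. Lemma.** *Let $X$ be universal. For every diagram $(E_x)$ of spaces in $\mathcal P$ indexed by $X$, the morphism $\mathrm{colim}_xN^*(E_x)\to N^*(\lim_xE_x)$ is a quasi-isomorphism. Consequently, the total space of a fibration with universal base and universal fibre is universal.*

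*Proof:* Let $E\to X$ be the associated fibration. Then $E\in\mathcal P$. By 2.2(a), we have $N^*(E_x)=N^*(E)\otimes_{N^*(X)}\mathbb F_p$, naturally in $x$. Colimits commute with pushouts, so
$$\mathrm{colim}_xN^*(E_x)=(X\otimes N^*(E))\otimes_{X\otimes N^*(X)}\mathbb F_p=N^*(E^X)\otimes_{N^*(X^X)}\mathbb F_p,$$
where $X^X$ is pointed by the identity. The space $X^X$ is $p$-finite, and the fibre of $E^X\to X^X$ is $\lim_xE_x$. The first assertion follows from 2.2(a).

For the second, we compute the colimit and the limit over the total space in two stages. The limits over the fibres belong to $\mathcal P$, so the first assertion applies at both stages. ∎

**3.4. Lemma.** *Let $X_\bullet$ be a simplicial object of pointed universal spaces whose realization $X$ is $p$-finite. Then $X$ is universal.*

*Proof:* Let $Y\in\mathcal P$ be $m$-truncated. Realizations of algebras are computed on the underlying complexes. We have to prove that
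$$|N^*(Y^{X_\bullet})|\to N^*(Y^X)$$
is a quasi-isomorphism.

We pull back a Sylow cover $Y'\to Y$ along evaluation at the base point, and we set $E^q=Y^{X_q}\times_YY'$. The fibre of $E^q\to Y'$ is $\mathrm{Map}_*(X_q,Y)$. Since $X_q$ is connected, the homotopy groups of this fibre are built from cohomology with coefficients in the groups $\pi_nY$, $n\geq2$. Thus $E^q$ is $p$-finite and $m$-truncated.

It follows that the tower of partial totalizations of $E^\bullet$ is eventually constant. Each partial totalization is a finite limit. By 2.2(a), we obtain
$$|N^*(E^\bullet)|\simeq N^*(\mathrm{Tot}\,E^\bullet)=N^*(Y^X\times_YY').$$
By 2.6, our morphism is a retract of this quasi-isomorphism. ∎

**3.5.** *Proof of Theorem 1.6.* We may assume that $X$ is connected.

The space $K(\mathbb Z/p,1)$ is universal by Lemma 3.1. If $K(\mathbb Z/p,n)$ is universal, then so are its powers by Lemma 3.3, and so is its bar construction $K(\mathbb Z/p,n+1)$ by Lemma 3.4. Every connected $p$-finite space is built from these spaces by finitely many fibrations, and is therefore universal. Lemma 2.5 extends the conclusion from $\mathcal P$ to all $\pi$-finite targets.

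Conversely, suppose that $X$ is not $p$-finite, and put $G=\pi_1X$. Some finite cover of $X$ has nonzero reduced mod $\ell$ cohomology, for a prime $\ell\neq p$. Indeed, we take a cover with group $\mathbb Z/\ell$ if $G$ is not a $p$-group, and the universal cover otherwise. By Shapiro's lemma, $H^n(X;M)\neq0$ for some finite $\mathbb F_\ell[G]$-module $M$ and some $n\geq1$.

Let $Y=K(M,n)_{hG}$. The map $Y\to BG$ is a mod $p$ equivalence. Hence every function on $[X,Y]$ in the image of $\gamma$ factors through $[X,BG]$. But the preimage in $[X,Y]$ of the canonical map $X\to BG$ is a quotient of $H^n(X;M)$ by a linear action, so it has at least two elements. Thus $\gamma$ is not surjective in degree zero. ∎

## §4. The case of finite sources

In this section, all sources and targets are connected and pointed. Sources have finite skeleta and targets are $\pi$-finite.

### 4.1. From a source to its powers

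**4.1.1.** *Convergent pairs.* Let $Y_0^X$ be the component of the constant map in $Y^X$. With the notation of 2.4, we have $Y_0^X\simeq(\tilde Y_0^X)_{hG}$.

We call the pair $(X,Y)$ *convergent* if $Y^X_0\to\hat Y^X_0$ is a $p$-completion. This means that the map is a mod $p$ equivalence and that the homotopy groups of $\hat Y_0^X$ are finite $p$-groups. We use the following properties.

1. If $\gamma_{X,Y}$ is a quasi-isomorphism, then $(X,Y)$ is convergent, by Lemma 2.3. By Theorem 1.6, this applies whenever $X$ is $p$-finite.
2. The map $Y_0^X\to(Y^\flat)_0^X$ has the $p'$-finite fibre $F_0^X$. Hence $(X,Y)$ is convergent if and only if $(X,Y^\flat)$ is.
3. If $(X,Y)$ is convergent and $Z$ is a retract of $Y$, then $(X,Z)$ is convergent.
4. If $(X,Y)$ is convergent, then $(X',Y_0^X)$ is convergent if and only if $(X\times X',Y)$ is. This is the exponential law, since $\hat Y_0^X$ is the completion of $Y_0^X$.

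**4.1.2. Lemma.** *Let $X$ be finite and let $Y\in\mathcal P$. If $(X,Y)$ is convergent, then $(X^n,Y)$ is convergent for every $n$.*

*Proof:* Let $L$ be a connected $p$-finite space. The pair $(L,Y_0^X)$ is convergent by property 1, so $(X\times L,Y)$ is convergent by property 4. The pair $(L,Y)$ is also convergent. Property 4 then shows that $(X,Y_0^L)$ is convergent.

Let $X'$ be a connected finite complex, with pro-$p$ completion $\{L_\alpha\}$. We may take the $L_\alpha$ connected. The space $\tilde Y$ is $p$-finite and simply connected. Induction on its principal Postnikov tower gives $\mathrm{colim}_\alpha\tilde Y^{L_\alpha}\simeq\tilde Y^{X'}$. Passing to the constant components and to $G$-orbits, we obtain
$$\mathrm{colim}_\alpha Y_0^{L_\alpha}\simeq Y_0^{X'}.$$

All these spaces are $m$-truncated for the same $m$, and $Y_0^{X'}$ has finite skeleta. So the identity of $Y_0^{X'}$ factors through some $Y_0^{L_\alpha}$. By property 3, the pair $(X,Y_0^{X'})$ is convergent. We take $X'=X^{n-1}$ and conclude by property 4 and induction on $n$. ∎

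### 4.2. Polynomial growth and nullity

**4.2.1. Lemma.** *Let $Y\in\mathcal P$, and assume that $(X^n,Y)$ is convergent for every $n$. Put*
$$U_k(X)=\mathrm{Map}_*(\Sigma^2X^{\wedge k},\hat Y).$$
*The homotopy groups of $U_k(X)$ are finite $p$-groups, and the connectivity of $U_k(X)$ tends to infinity with $k$.*

*Proof:* Call a sequence indexed by $n$ *moderate* if it is bounded by a polynomial in $n$. Since $X$ is connected, $\dim H^q(X^n)$ is moderate for each $q$. Put $Z_n=Y_0^{X^n}\in\mathcal P$. The Postnikov tower of $Y$ shows that $\log|\pi_jZ_n|$ is moderate for each $j$.

Let $Z_n'$ be the cover of $Z_n$ with group $O^p(\pi_1Z_n)$. A Sylow cover of $Z_n'$ is built by principal fibrations from $r_j(n)$ copies of $K(\mathbb Z/p,j)$, where each $r_j(n)$ is moderate. By the Serre spectral sequence, its mod $p$ Betti numbers are at most those of $\prod_jK(\mathbb Z/p,j)^{r_j(n)}$. So each of them is moderate. By transfer, the same holds for $Z_n'$, and hence for its completion $C_n$. By 2.2(c) and convergence, $C_n$ is the universal cover of $\hat Y_0^{X^n}$.

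We now kill the homotopy groups of $C_n$ one at a time. Suppose that its $(j-1)$-connected cover has moderate Betti numbers, where $j\geq2$. By the Hurewicz theorem, the rank of the finite $p$-group $\pi_jC_n$ is moderate. The Betti numbers of $K(\mathbb Z/p^e,j-1)$ do not depend on $e$, so those of $K(\pi_jC_n,j-1)$ are moderate. By the Serre spectral sequence, the $j$-connected cover of $C_n$ has moderate Betti numbers. We conclude that the rank of $\pi_j\hat Y_0^{X^n}$ is moderate for every $j\geq2$.

The splitting $\Sigma(X^n_+)\simeq\bigvee_{T\subset\{1,\dots,n\}}\Sigma X^{\wedge T}$ gives
$$\pi_j\hat Y_0^{X^n}\cong\bigoplus_{k=0}^n\bigl(\pi_{j-2}U_k(X)\bigr)^{\binom nk}\qquad(j\geq2).$$
This proves the first assertion. If $\pi_{j-2}U_k(X)\neq0$, then the left-hand side has rank at least $\binom nk$. For fixed $j$, this can happen for only finitely many $k$. ∎

**4.2.2. Lemma.** *Let $V$ be a connected finite complex, and let $d\geq1$ be the largest degree with $H^d(V)\neq0$. Let $U$ be a $d$-connected space whose homotopy groups are finite $p$-groups. If the first nonzero homotopy group of $U$ lies in degree $t$, then that of $\mathrm{Map}_*(V,U)$ lies in degree $t-d$.*

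*Proof:* Let $A\neq0$ be a finite abelian $p$-group. Then $H^q(V;A)=0$ for $q>d$, and $H^d(V;A)$ surjects onto $H^d(V;A/p)\neq0$. The Postnikov tower of $U$ shows that the homotopy groups of $\mathrm{Map}_*(V,U)$ vanish below degree $t-d$, and that the group in this degree is $H^d(V;\pi_tU)$. ∎

**4.2.3. Proposition.** *Let $X$ be finite and not acyclic, and let $Y\in\mathcal P$. If $(X,Y)$ is convergent, then $U_k(X)$ and $U_a(B)$ are contractible for some $k,a\geq1$, where $B=B\mathbb Z/p$.*

*Proof:* Let $d$ be the largest degree with $H^d(X)\neq0$. By Lemmas 4.1.2 and 4.2.1, there is a $k\geq1$ such that $U_{k'}(X)$ is $d$-connected for all $k'\geq k$. We have
$$U_{k'+1}(X)=\mathrm{Map}_*(X,U_{k'}(X)).$$
If $U_k(X)$ were not contractible, Lemma 4.2.2 would show that the first nonzero degree drops by $d$ at each step, while remaining larger than $d$. This is impossible.

Put $V=\Sigma^2X^{\wedge k}$. Then $\mathrm{Map}_*(V,\hat Y)$ is contractible, and hence so is $\mathrm{Map}_*(V,U_a(B))$ for every $a$. Lemma 4.2.1 also applies to $B$, because the spaces $B^n$ are $p$-finite. So $U_a(B)$ is $(kd+2)$-connected for large $a$. By Lemma 4.2.2, it is then contractible. ∎

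### 4.3. Periodicity and the proof of Theorem 1.5

We use three results from stable homotopy theory. Here $T(h)$ denotes the telescope of a $v_h$-self map, with $h\geq1$.

* Every nonzero thick subcategory of finite $p$-local spectra consists of the spectra of type $\geq n$, for some $n$. A finite spectrum of type $h$ has a $v_h$-self map, whose cofibre has type $h+1$ (*cf.* [13]).
* Let $v:\Sigma^qF\to F$ be a $v_h$-self map of a finite complex of type $h$, and let $W$ be a pointed space. The periodic spectrum defined by $v^*:\mathrm{Map}_*(F,W)\to\Omega^q\mathrm{Map}_*(F,W)$ is $T(h)$-local (*cf.* [4], [15]).
* The Kahn–Priddy map $\Sigma^\infty B\to\mathbb S$ has a section after $T(h)$-localization. This follows by applying the Bousfield–Kuhn functor to the splitting of [14] (*cf.* [15], [7]).

**4.3.1. Lemma.** *Let $W$ be a pointed space whose homotopy groups are finite $p$-groups. Assume that $\mathrm{Map}_*(V,W)$ is contractible for some non-acyclic finite complex $V$, and that $\mathrm{Map}_*(\Sigma^2B^{\wedge a},W)$ is contractible for some $a\geq1$. Then $\pi_iW=0$ for large $i$.*

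*Proof:* Consider the finite pointed complexes $F$ whose reduced integral homology is a finite $p$-group. Call $F$ *negligible* if $\pi_i\mathrm{Map}_*(F,W)=0$ for large $i$. Stable maps between finite complexes are realized after finitely many suspensions. So the negligible complexes define a thick subcategory of finite $p$-local spectra. It contains the smash product of $V$ with a mod $p$ Moore space, which is nonzero. Hence it consists of the spectra of type $\geq n$, for some $n\geq1$.

Suppose that $n\geq2$, and put $h=n-1$. Choose a complex $F$ of type $h$ with a $v_h$-self map $v:\Sigma^qF\to F$. The cofibre of $v$ is negligible. After suspending $F$, we may therefore assume that
$$v^*:\mathrm{Map}_*(F,W)\to\Omega^q\mathrm{Map}_*(F,W)$$
is an equivalence. Then $\mathrm{Map}_*(F,W)=\Omega^\infty E$ for a periodic $T(h)$-local spectrum $E$.

The space $\mathrm{Map}_*(\Sigma^2B^{\wedge a},\Omega^\infty E)$ is contractible by hypothesis. By periodicity, the spectrum of maps from $\Sigma^\infty B^{\wedge a}$ to $E$ is zero. But $\mathbb S$ is a $T(h)$-local retract of $\Sigma^\infty B^{\wedge a}$, so $E=0$. Thus $F$ is negligible, a contradiction.

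Hence $n=1$, and the mod $p$ Moore space is negligible. Multiplication by $p$ is then bijective on $\pi_iW$ for large $i$, and these finite $p$-groups vanish. ∎

**4.3.2.** *Proof of Theorem 1.5.* By Lemma 2.3, the morphism $\gamma$ is a quasi-isomorphism if and only if $Y^X\to\hat Y^X$ is a mod $p$ equivalence. It is bijective in degree zero if and only if (a) holds.

*The conditions are necessary.* Suppose that $\gamma$ is a quasi-isomorphism and that $X$ is not acyclic. The pair $(X,Y^\flat)$ is convergent by 4.1.1. Since $Y\to Y^\flat$ has $p'$-finite fibre, it suffices to prove that $Y^\flat$ is $p$-nilpotent. We may thus assume $Y\in\mathcal P$.

Proposition 4.2.3 and Lemma 4.3.1 show that $\hat Y$ is $p$-finite. The fibre $\Phi$ of $Y\to\hat Y$ is therefore a connected space in $\mathcal P$. It is acyclic by 2.2(a). Let $\Phi'\to\Phi$ be a Sylow cover. By Theorem 1.6,
$$N^*(\Phi^{\Phi'})\simeq\Phi'\otimes N^*(\Phi)\simeq\mathbb F_p.$$
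So $\Phi^{\Phi'}$ is connected, and the covering $\Phi'\to\Phi$ is null-homotopic. As this covering is injective on homotopy groups, $\Phi'$ is contractible. Hence $\Phi$ is $p'$-finite.

*The conditions are sufficient.* Assume (a), and suppose first that $X$ is acyclic. Then $\hat Y^X\simeq\hat Y$, so $Y^X$ is connected. The map $Y^X=Y_0^X\to(Y^\flat)_0^X$ is a mod $p$ equivalence by 4.1.1. We also have $(Y^\flat)_0^X\simeq Y^\flat$, since the universal cover of $Y^\flat$ is $p$-finite and $X$ is acyclic. The conclusion follows.

Suppose now that $Y$ is $p$-nilpotent. The cover of $Y$ associated to a Sylow $p$-subgroup of $\pi_1Y$ maps to $\hat Y$ with simply connected $p'$-finite fibre. This map has a section by obstruction theory. Hence $Y\to\hat Y$ has a section $s$.

Let $\Gamma_f$ be the fibre of $Y^X\to\hat Y^X$ over a map $f$. It is the space of sections of a fibration over $X$ with $p'$-finite fibre. By induction on the cells of $X$, each component of $\Gamma_f$ is $p'$-finite. The group $\pi_1(\hat Y^X,f)$ acts on $\pi_0\Gamma_f$ and fixes the component of $sf$. By (a), this action is transitive. So $\Gamma_f$ is connected, hence acyclic, and $Y^X\to\hat Y^X$ is a mod $p$ equivalence. ∎

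**4.3.3.** *The two definitions of $p$-nilpotence.* If $Y\to\hat Y$ has a $p'$-finite fibre $\Phi$, the homotopy exact sequence shows that $\pi_1\Phi$ is a normal $p$-complement with the property stated in 1.4.

Conversely, let $K$ be such a complement. It acts nilpotently, hence trivially, on the mod $p$ homology of $R_\infty\tilde Y$. So $R_\infty\tilde Y\to(R_\infty\tilde Y)_{hK}$ is a mod $p$ equivalence. By 2.2(c), the universal cover of $\hat Y$ is $R_\infty\tilde Y$, and the fibre of $Y\to\hat Y$ is $p'$-finite.

## §5. Continuous cochains and infinite sources

Let $Z=\lim_{i\in I}Z_i$ be a limit of $\pi$-finite spaces over a directed set $I$. We put $H^*_{cts}(Z)=\mathrm{colim}\,H^*(Z_i)$. For classifying spaces of pro-$p$ groups, the map $H^*_{cts}(Z)\to H^*(Z)$ is studied in [11].

**5.1. Theorem.** *For every $n\geq0$, the following assertions are equivalent:*

(a) *$H^q_{cts}(Z)\to H^q(Z)$ is bijective for $q\leq n$;*

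(b) *$H_q(Z)$ is finite for $q\leq n$;*

(c) *$\pi_0Z$ is finite and $H_q(Z)$ is countable for $q\leq n$.*

The algebra $H^0_{cts}(Z)$ consists of the continuous functions on the profinite set $\pi_0Z$. So each assertion implies that $\pi_0Z$ is finite. We may then treat the components separately, replacing each $Z_i$ by the component which contains the image of a chosen point. We assume from now on that $Z$ and the $Z_i$ are pointed and connected.

We first construct a model by simplicial groups. The construction is a standard one (*cf.* [26]).

**5.2. Lemma.** *If $I$ is countable, then the pro-space $\{Z_i\}$ is equivalent to $\{BQ\}$, for a countable cofiltered system of simplicial groups $Q$ which are finite in each dimension.*

*Proof:* Represent the system by a tower of minimal Kan complexes $K_j$. They are reduced and finite in each dimension. Let $K$ be one of them. Its Kan loop group $GK$ is free of finite rank in each dimension.

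Consider the quotients $Q$ of $GK$ which are finite in each dimension and have a bounded Moore complex. They form a cofiltered set. This set is countable, because each such quotient is determined by finitely many dimensions. Every finite quotient $GK_q\to A$ factors through some $Q_q$: we take for $Q_r$ the image of $GK_r$ in the product of copies of $A$ indexed by the maps $[q]\to[r]$.

A free group of finite rank has the same cohomology with finite coefficients as its profinite completion (*cf.* [27, I.2.6]). The spectral sequences $H^a(Q_b;M)\Rightarrow H^{a+b}(BQ;M)$ therefore give
$$\mathrm{colim}_QH^*(BQ;M)=H^*(K;M)$$
for every finite $\pi_1K$-module $M$. Moreover, $\pi_1BQ=\pi_1K$ as soon as $Q$ maps onto $\pi_0GK$. By 2.2(d), the map $K\to\{BQ\}$ is an equivalence. Letting $j$ vary gives the required system. ∎

**5.3. Proposition.** *If $I$ is countable, then assertion* (c) *implies* (a) *and* (b).

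*Proof:* Let $\Gamma=\lim Q$, and let $D$ be the diagonal of its nerve, so that $D_q=\Gamma_q^q$. Each $D_q$ is a metrizable profinite set. Since $\pi_*\Gamma=\lim\pi_*Q$, the underlying simplicial set of $D$ is equivalent to $Z$. The continuous cochains of $D$ compute $H^*_{cts}(Z)$. We compare both sides with the complex of Borel cochains of $D$.

*Continuous and Borel cochains.* For a metrizable profinite group, the continuous and Borel cochains with values in $\mathbb F_p$ have the same cohomology (*cf.* [28, Theorem 1], or [3, Theorem B] together with [22]). We apply this to each $\Gamma_b$. By the Eilenberg–Zilber theorem, the cochains of $D$, of either kind, are equivalent to the total complex of the corresponding functions on the sets $\Gamma_b^a$. Hence the Borel cochains of $D$ also compute $H^*_{cts}(Z)$.

*Borel and arbitrary cochains.* Put $C_q=\mathbb F_p[D_q]$ and $H_q=H_q(Z)$. For $q\leq n$, give the countable set $H_q$ the discrete topology, and choose a linear map $\iota:H_q\to C_q$ which selects representative cycles.

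Call a map $f:D_r\to C_q$ *Borel* if $D_r$ has a countable Borel partition on each piece of which
$$f(x)=[f_1(x)]+\dots+[f_m(x)],$$
with Borel maps $f_l$ to $D_q$. Call a linear map $C_r\to C_q$ Borel if its restriction to $D_r$ is Borel. Such maps are stable under sums and composition, and they include the differential $\partial$.

We construct Borel linear maps $\rho:C_q\to H_q$ and $h:C_q\to C_{q+1}$, for $q\leq n$, such that
$$\mathrm{id}-\iota\rho=\partial h+h\partial.$$
This identity implies that $\rho$ sends a cycle to its class. We start with $h=0$ in degree $-1$. Suppose that the maps are defined below degree $q$. Then $z(x)=[x]-h\partial[x]$ is a Borel map on $D_q$, and its values are cycles, because $\partial z(x)=\iota\rho\partial[x]=0$.

For integers $m,m'$ and a class $v\in H_q$, consider the set
$$\Bigl\{(x,y)\in D_q^m\times D_{q+1}^{m'}\ :\ \sum_l[x_l]=\iota(v)+\partial\sum_l[y_l]\Bigr\}.$$
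It is closed, because the equation can be tested in the finite quotients of $D_q$. Its projection to $D_q^m$ has closed image and has a Borel section over this image, as does any continuous surjection of compact metrizable spaces.

For fixed $m$, the countably many images obtained from the pairs $(v,m')$ cover all tuples whose sum is a cycle. We enumerate these pairs and always use the first one that applies. This gives Borel maps $\rho$ and $h$ with $z(x)=\iota\rho(x)+\partial h(x)$, and completes the induction.

Let $q\leq n$. Every linear form $\varphi$ on $H_q$ is represented by the Borel cocycle $\varphi\rho$. If a Borel $q$-cocycle $c$ vanishes on cycles, then $c=ch\partial$, which is the coboundary of the Borel cochain $ch$. This proves (a). Finally, $H^q(Z)\cong H^q_{cts}(Z)$ is countable, so $H_q(Z)$ is finite. ∎

**5.4.** *Proof of Theorem 5.1.* For a countable directed subset $J\subset I$, put $Z_J=\lim_{j\in J}Z_j$. Call $J$ *full* if $[\Sigma,Z]\to[\Sigma,Z_J]$ is surjective for every finite complex $\Sigma$. In that case, $H_*(Z)\to H_*(Z_J)$ is surjective. We make two observations.

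*Every countable subset of $I$ lies in a full one.* Given $j$ and $\Sigma$, there is an index $j'\geq j$ such that $[\Sigma,Z_{j'}]$ and $[\Sigma,Z]$ have the same image in $[\Sigma,Z_j]$. We close the subset under these choices and under upper bounds. The image of $[\Sigma,Z]$ in $[\Sigma,Z_J]$ is then dense and compact.

*Every countable subspace of $H_q(Z)$ injects into $H_q(Z_J)$ for all sufficiently large $J$.* Write a nonzero class as $f_*\sigma$, with $f:\Sigma\to Z$ and $\Sigma$ finite. Up to isomorphism, there are countably many finite complexes $\Sigma'\supset\Sigma$ in which $\sigma$ vanishes. The map $f$ extends to none of them. By 2.2(d), for each $\Sigma'$ there is an index $i$ such that $\Sigma\to Z_i$ does not extend. If $J$ contains these indices, then the class remains nonzero in $Z_J$.

Assume (c). For all sufficiently large full $J$, we have $H_q(Z)\cong H_q(Z_J)$ when $q\leq n$. We apply Proposition 5.3 to these $J$ and take the colimit. This gives (a) and (b). Clearly (b) implies (c).

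Assume (a). Fix a full $J$, a finite complex $\Sigma$ and a class $\sigma\in H_q(\Sigma)$, with $q\leq n$. Each $c\in H^q(Z_J)$ defines a function
$$[\Sigma,Z_J]\to\mathbb F_p,\qquad f\mapsto\langle c,f_*\sigma\rangle.$$
By (a), its pullback to $[\Sigma,Z]$ is continuous. Since $[\Sigma,Z]\to[\Sigma,Z_J]$ is a quotient map, the function itself is continuous.

The metrizable profinite set $[\Sigma,Z_J]$ carries only countably many continuous functions to $\mathbb F_p$. So the span of the classes $f_*\sigma$ has a countable dual, and is finite. There are countably many pairs $(\Sigma,\sigma)$. Hence $H_q(Z_J)$ is countable for $q\leq n$, and it is finite by Proposition 5.3. By the second observation, $H_q(Z)$ has no countably infinite subspace. This proves (b). ∎

**5.5.** *Proof of Theorem 1.8.* We use the tower $Y_s$ of 2.4.

In case (i), we have $Y\simeq Y^\flat$ and the spaces $Y_s$ are $p$-finite. We write $X$ as the union of its finite subcomplexes $X_\alpha$. In case (ii), we write $X=\mathrm{colim}\,X_\alpha$ with $X_\alpha$ $p$-finite, and Lemma 2.5 allows us to replace $Y$ by $Y^\flat$.

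In both cases,
$$Y^X=\lim_{\alpha,s}Y_s^{X_\alpha}$$
is a cofiltered limit of $\pi$-finite spaces. Lemma 2.3 in case (i), and Theorem 1.6 in case (ii), give
$$X\otimes N^*(Y)\simeq\mathrm{colim}_{\alpha,s}\,X_\alpha\otimes N^*(Y_s)\simeq\mathrm{colim}_{\alpha,s}\,N^*(Y_s^{X_\alpha}).$$
Thus $\gamma$ induces the map $H^*_{cts}(Y^X)\to H^*(Y^X)$, and the result follows from Theorem 5.1. ∎
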